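# A short proof of the Chen–Miao–Zheng theorems on planar Euler flows with unbounded, non-decaying vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Miao and Zheng proved global existence, uniqueness and propagation of regularity for the planar Euler equations with bounded velocity and with vorticity in uniformly local Yudovich, Spanne and bmo-type spaces. We deduce all four of their theorems from four elementary lemmas. One local energy inequality gives both existence and uniqueness. The argument also removes the growth condition from the existence theorem and widens the range of Spanne spaces.

## 1. Statement and background

We study
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla\Pi=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0$$
on $\mathbb R^2$, with vorticity $\omega=\partial_1u_2-\partial_2u_1$.

### Spaces and solutions

Write $f_A=\operatorname{avg}_Af$ for the mean of $f$ on $A$, and put
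$$\|f\|_{q,r}=\sup_x\big(\operatorname{avg}_{B_r(x)}|f|^q\big)^{1/q},\qquad O_f(r)=\sup_x\ \operatorname{avg}_{B_r(x)}|f-f_{B_r(x)}|,$$
$$\ell(r)=e+\log_+(1/r),\qquad \lambda(r)=\log\ell(r)\ge1 .$$
The norm of $L^q_{\rm ul}$ is $\|f\|_{q,1}$. For nondecreasing $\Theta\ge1$ and real $\alpha$, define
$$\|f\|_{Y^\Theta_{\rm ul}}=\sup_{1\le q<\infty}\frac{\|f\|_{q,1}}{\Theta(q)},\qquad
\|f\|_{\mathcal M_\alpha}=\sup_{r\le1}\frac{\|f\|_{1,r}}{\lambda(r)^\alpha},$$
$$\|f\|_{L^\alpha{\rm bmo}}=\|f\|_{1,1}+\sup_{r\le1}\ell(r)^\alpha O_f(r).$$
Thus $L^0{\rm bmo}={\rm bmo}$, and $\mathcal M_\alpha$ is the Spanne space of [CMZ] with weight $\log^\alpha(e-\log r)$.

As in [CMZ], the pressure is $\Pi=\sum\partial_i\partial_j(-\Delta)^{-1}(u_iu_j)$. Some such convention is needed to exclude the flows $u=g(t)$. Let $\mathbb P\Phi=\Phi-\nabla\Delta^{-1}\operatorname{div}\Phi$.

A **solution** is a divergence-free field $u$ such that $\|u(t)\|_\infty+\|\omega(t)\|_{2,1}$ is bounded on bounded time intervals and
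$$\int(u(t)-u_0)\cdot\Phi=\int_0^t\!\!\int u\otimes u:\nabla\mathbb P\Phi\qquad(t\ge0,\ \Phi\in C_c^\infty(\mathbb R^2;\mathbb R^2)).\tag{1}$$
The integral converges absolutely by (5) below. Uniqueness always refers to this whole class. A solution is **regular** if it is smooth and $V(t)=\int_0^t\|\nabla u\|_\infty$ is finite for all $t$.

We write $C_T$ for constants that depend only on $T$, the fixed exponents, and upper bounds for the assumed norms of the data.

**Theorem.** *Let $u_0\in L^\infty(\mathbb R^2)$ be divergence free.*

**(A)** *If $\omega_0\in L^p_{\rm ul}$ for some $2<p<\infty$, there is a solution $u\in C([0,\infty);L^\infty)$ with*
$$\|\omega(t)\|_{q,1}\le C_T\|\omega_0\|_{q,1}\qquad(t\le T,\ 1\le q<\infty),$$
*where $C_T$ does not depend on $q$. In particular, every space $Y^\Theta_{\rm ul}$ is propagated. If $\omega_0\in Y^\Theta_{\rm ul}$ and $\int^\infty\frac{dq}{q\Theta(q)}=\infty$, the solution is unique.*

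**(B)** *If $\omega_0\in L^p_{\rm ul}\cap\mathcal M_\alpha$ with $p>2$ and $0<\alpha<1$, the solution is unique and $\omega\in L^\infty_{\rm loc}([0,\infty);\mathcal M_\alpha)$.*

**(C)** *If $\omega_0\in L^\alpha{\rm bmo}$ with $\alpha\ge0$, there is a solution as in (A) with*
$$\omega\in L^\infty_{\rm loc}([0,\infty);L^{\alpha-1}{\rm bmo})\ \text{ if }\alpha\le1,\qquad \omega\in L^\infty_{\rm loc}([0,\infty);L^{\alpha}{\rm bmo})\ \text{ if }\alpha>1 .$$
*It is unique if $\alpha\ge1$.*

**(D)** *Every regular solution satisfies $\|u(t)\|_\infty\le C(1+V(t))\|u_0\|_\infty$ and*
$$\|\omega(t)\|_{L^\alpha{\rm bmo}}\le C_\alpha\|\omega_0\|_{L^\alpha{\rm bmo}}\times\begin{cases}1+V(t),&0\le\alpha<1,\\ (1+V(t))\log(2+V(t)),&\alpha=1,\\ (1+V(t))^\alpha,&\alpha>1.\end{cases}$$

Parts (A)–(D) contain Theorems 1.1–1.4 of [CMZ], in the numbering of the arXiv version. Three degenerate features of the printed statements have been corrected.

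- We use $\ell(r)$ in place of $-\log r$. The norms are equivalent for $\alpha\ge0$. For $\alpha<0$ the printed weight blows up at $r=1$ and admits only constants.
- In (D) we write $\log(2+V)$, since $\log(1+V)$ vanishes at $t=0$.
- In (D) the velocity is bounded in terms of $u_0$, as constant flows require. When $\omega_0\ne0$, adding our two bounds gives the form in [CMZ], whose constant depends on the data.

### Previous results

Yudovich [Y] introduced the uniqueness condition in (A), and Serfati [Se] treated bounded velocity with bounded vorticity. Under the additional assumption that $\omega_0\in Y^\Theta_{\rm ul}$ with $\int^\infty dq/\Theta(q)=\infty$, part (A) is due to Taniuchi [T] and Taniuchi–Tashiro–Yoneda [TTY]. For $\omega_0\in L^p_{\rm ul}$, [T] gives local existence.

Part (B) is proved in [CMZ] under the same additional assumption and for $\alpha\le\frac12$. Results related to (C) and (D), for decaying vorticity, are in [BK1, BK2, BH, BEK]. The proofs in [CMZ] use paraproducts, commutator estimates in negative Besov spaces, Whitney coverings, Serfati's existence theorem and Vishik's $B^0_{\infty,1}$ estimate.

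The simplest later treatments I know cover only parts of the theorem. The elementary proofs of Crippa–Stefani [CS] and Drivas–La [DL] require integrable vorticity and do not address (B)–(D). The local energy arguments of Zelik [Z], Gallay [G], Chepyzhov–Zelik [CZ] and Cobb–Koch [CK] concern bounded vorticity. Radke [R] uses an energy argument in $Y^\Theta_{\rm ul}$ to prove the inviscid limit. He takes existence from [T], and uses Serfati's identity and Calderón–Zygmund estimates with sharp growth in $q$.

### What is new

The proof rests on three simplifications.

1. A single $L^2$ inequality for the difference of two solutions gives both existence and uniqueness. For existence, we compare with the zero solution on discs as large as the particle displacement. For uniqueness, we mollify one solution at the scale of the difference.
2. One application of Fubini's theorem replaces both the localized transport estimate and the Whitney covering argument.
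3. One oscillation estimate gives every case of (C) and the vorticity bounds in (D).

There is no Littlewood–Paley theory, no $L^q$ theory of singular integrals, and no Serfati identity. To my knowledge, global existence in (A) without a growth condition and the range $\frac12<\alpha<1$ in (B) are new.

The only fact about the Euler equations that we quote is the classical one [MB, Chapter 3]: *a divergence-free datum in $C_c^\infty(\mathbb R^2)$ has a global smooth solution of $\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=0$, which lies in $C^1([0,\infty);H^k)$ for every $k$.* Such a solution is regular.

We also use Osgood's lemma: *let $\nu$ be nondecreasing and positive on $(0,\infty)$, with $\int_0^1dy/\nu(y)=\infty$. Then a bounded measurable $y\ge0$ with $y(t)\le\int_0^t\nu(y)$ vanishes.*

## 2. Three lemmas

Fix a radial mollifier $\eta\ge0$ in $C_c^\infty(B_1)$, and put $\eta_r=r^{-2}\eta(\cdot/r)$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. By Hölder's inequality,
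$$\tfrac12O_f(s)\le\|f\|_{1,s}\le\|f\|_{q,s}\le(R/s)^{2/q}\|f\|_{q,R}\qquad(s\le R).\tag{2}$$

**Lemma 1 (transport of averages).** *Let $X$ be an area-preserving homeomorphism such that $|x-y|<\rho$ implies $|X(x)-X(y)|\le r$. Then $\|f\circ X^{-1}\|_{q,r}\le4\|f\|_{q,\rho}$ for $1\le q\le\infty$.*

*Proof.* The case $q=\infty$ is trivial. Let $A=X^{-1}(B_r(z))$ and $A'=X^{-1}(B_{2r}(z))$. If $x\in A$, then $B_\rho(x)\subset A'$. By Fubini's theorem,
$$\int_{B_r(z)}|f\circ X^{-1}|^q=\int_A|f|^q\le\int_{A'}\operatorname{avg}_{B_\rho(y)}|f|^q\,dy\le4\pi r^2\|f\|_{q,\rho}^q.\qquad\square$$

Taking $X={\rm id}$ gives $\|f\|_{q,r}\le4\|f\|_{q,\rho}$ for $r\ge\rho$. We use this without comment.

**Lemma 2 (velocity from vorticity).** *Let $u$ be bounded and divergence free, with $\omega\in L^p_{\rm ul}$ for some $p>2$. Then*
$$\|u-\eta_r*u\|_\infty\le C\int_0^rO_\omega(s)\,ds\qquad(r>0),\tag{3}$$
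$$|u(x)-u(y)|\le Cr\|u\|_\infty+C\int_0^1\min(1,r/s)\,O_\omega(s)\,ds\qquad(|x-y|\le r\le1).\tag{4}$$

*Proof.* Since $\eta$ is radial, $-x\eta=\nabla H$ for some $H\in C_c^\infty(B_1)$. Hence $\partial_s\eta_s=\Delta[s^{-1}H(\cdot/s)]$. Also $\Delta u=\nabla^\perp\omega$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Therefore
$$\partial_s(\eta_s*u)=s^{-2}(\nabla^\perp H)(\cdot/s)*\omega .$$
This kernel and its derivatives have mean zero and are supported in $B_s$, so
$$\|\partial_s(\eta_s*u)\|_\infty+s\|\partial_s\nabla(\eta_s*u)\|_\infty\le C\,O_\omega(s).$$
Integration over $(0,r)$ gives (3). By (2), it also shows that $u$ is continuous. Integration over $(r,1)$ gives
$$\|\nabla(\eta_r*u)\|_\infty\le C\|u\|_\infty+C\int_r^1O_\omega(s)\,\frac{ds}s .$$
Together with (3), this proves (4). $\square$

We need one estimate for the pressure. If $g\in L^2$ has mean zero and is supported in a disc of radius $R$, then
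$$\int|F|\,|\nabla^2\Delta^{-1}g|\le CR\,\|F\|_{2,R}\|g\|_{L^2}.\tag{5}$$
Indeed, by scaling we may take the disc to be $B_1$. On $B_2$, use Cauchy–Schwarz and $\|\nabla^2\Delta^{-1}g\|_{L^2}=\|g\|_{L^2}$. For $|x|\ge2$, the mean-zero condition gives $|\nabla^2\Delta^{-1}g(x)|\le C|x|^{-3}\|g\|_{L^2}$. Summing over unit squares gives $\int_{|x|\ge2}|F||x|^{-3}\le C\|F\|_{2,1}$, and (5) follows.

**Lemma 3 (local energy).** *Let $u,v$ be solutions, $w=u-v$, and $\varphi(x)=\chi((x-z)/R)^2$. Then $\int\varphi|w|^2$ is absolutely continuous in time, and*
$$\frac12\frac d{dt}\int\varphi|w|^2\le CR\,(\|u\|_\infty+\|v\|_\infty)\|w\|_{2,R}^2-\int\varphi\,w\cdot(w\cdot\nabla)v .\tag{6}$$

*Proof.* A compactly supported field $\zeta$ satisfies
$$\|\nabla\zeta\|_{L^2}^2=\|\operatorname{div}\zeta\|_{L^2}^2+\|\operatorname{curl}\zeta\|_{L^2}^2.\tag{7}$$
So $u,v\in L^\infty(0,T;H^1_{\rm loc})$. By (1) and (5), $\partial_tw\in L^\infty(0,T;H^{-1}_{\rm loc})$. The usual $H^1$–$H^{-1}$ chain rule, applied to $\sqrt\varphi\,w$, therefore allows us to test with $\varphi w$. With $F=u\otimes u-v\otimes v$, this gives
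$$\frac12\frac d{dt}\int\varphi|w|^2=\int F:\nabla(\varphi w)-\int F:\nabla^2\Delta^{-1}(w\cdot\nabla\varphi).$$
Since $\operatorname{div}F=(u\cdot\nabla)w+(w\cdot\nabla)v$, the first integral equals
$$\frac12\int|w|^2\,u\cdot\nabla\varphi-\int\varphi\,w\cdot(w\cdot\nabla)v ,$$
and $|\nabla\varphi|\le C/R$. For the second integral, apply (5) to $g=w\cdot\nabla\varphi=\operatorname{div}(\varphi w)$, using $\|g\|_{L^2}\le C\|w\|_{2,R}$ and $|F|\le(|u|+|v|)|w|$. $\square$

## 3. Existence and uniqueness: proof of (A)

### 3.1. The a priori bound

Let $u$ be a regular solution. Its flow $X_t$ preserves area, and $\omega(t)=\omega_0\circ X_t^{-1}$. Fix $T,\rho>0$ and $2<p\le\infty$, and put
$$U=\sup_{t\le T}\|u(t)\|_\infty,\qquad W=\|\omega_0\|_{p,\rho},\qquad\gamma=1-\tfrac2p,\qquad R=\rho+2TU .$$
At the scale $R$, both vorticity and energy are controlled by the data alone. Particles move at most $TU$, so Lemma 1 gives
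$$\|\omega(t)\|_{q,R}\le4\|\omega_0\|_{q,\rho}\qquad(t\le T,\ 1\le q\le\infty).\tag{8}$$
Next take $v=0$ in Lemma 3, integrate in time, and take the supremum over $z$:
$$\|u(t)\|_{2,R}^2\le4\|u_0\|_\infty^2+\frac{CU}R\int_0^t\|u\|_{2,R}^2 .$$
Since $TU\le R$, Gronwall's lemma gives $\|u(t)\|_{2,R}\le C\|u_0\|_\infty$.

For $0<\delta\le1$, write $u=\eta_{\delta R}*u+(u-\eta_{\delta R}*u)$. By (2) and (3),
$$\|u(t)\|_\infty\le C\delta^{-1}\|u(t)\|_{2,R}+C_p\,\delta^\gamma R\,\|\omega(t)\|_{p,R}.$$
Hence
$$U\le C\delta^{-1}\|u_0\|_\infty+C_p\,\delta^\gamma W(\rho+2TU).$$
This inequality is linear in $U$. Choose $\delta^\gamma=(1+4C_pTW)^{-1}$ and absorb the term containing $U$:
$$U\le C_p\|u_0\|_\infty(1+TW)^{1/\gamma}+C_p\,\rho W.\tag{9}$$
Taking $\rho=1$ and using (2) and (8), we obtain
$$U\le C_T,\qquad\|\omega(t)\|_{q,1}\le4(1+2TU)^2\|\omega_0\|_{q,1}\quad(t\le T).\tag{10}$$

### 3.2. Approximation

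For $0<\varepsilon<1$, write $\eta_\varepsilon*u_0=\nabla^\perp\psi$ with $\psi(0)=0$. Put
$$\chi_\varepsilon(x)=\chi(\varepsilon^2x),\qquad u_0^\varepsilon=\nabla^\perp(\chi_\varepsilon\psi)\in C_c^\infty .$$
We have $|\psi(x)|\le|x|\,\|u_0\|_\infty$ and $|\nabla^2\psi|\le C\varepsilon^{-1}\|u_0\|_\infty$. Thus $\|u_0^\varepsilon\|_\infty\le C\|u_0\|_\infty$, and $u_0^\varepsilon\to u_0$ in $L^1_{\rm loc}$. The vorticity is
$$\omega_0^\varepsilon=\chi_\varepsilon\,(\eta_\varepsilon*\omega_0)+h,\qquad h=2\nabla\chi_\varepsilon\cdot\nabla\psi+\psi\Delta\chi_\varepsilon,$$
and
$$\|h\|_{W^{1,\infty}}+\|\nabla\chi_\varepsilon\|_\infty\|\eta_\varepsilon*\omega_0\|_\infty\le C\varepsilon\|u_0\|_\infty .$$
Mollification increases neither $\|\cdot\|_{q,r}$ nor $O_{(\cdot)}(r)$. Hence
$$\|\omega_0^\varepsilon\|_{q,r}\le\|\omega_0\|_{q,r}+C\varepsilon\|u_0\|_\infty,\qquad O_{\omega_0^\varepsilon}(r)\le O_{\omega_0}(r)+C\varepsilon r\|u_0\|_\infty .\tag{11}$$
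For the second bound, freeze $\chi_\varepsilon$ and $h$ at the centre of the disc.

Let $u^\varepsilon$ be the classical solution with datum $u_0^\varepsilon$. It satisfies (10) uniformly in $\varepsilon$. By (2) and (3),
$$\|u^\varepsilon(t)-\eta_r*u^\varepsilon(t)\|_\infty\le C_Tr^\gamma\qquad(t\le T,\ r\le1).$$
Moreover, $\eta_r*u^\varepsilon$ is Lipschitz in $(t,x)$ with constant $C_T/r$. For the time variable, this follows from (1) and (5) with $\Phi=\eta_r(x-\cdot)e_i$. So the $u^\varepsilon$ are bounded and uniformly equicontinuous on each $[0,T]\times\mathbb R^2$.

By Arzelà–Ascoli, a subsequence converges locally uniformly to some $u\in C([0,\infty);L^\infty)$. Since $\nabla\mathbb P\Phi\in L^1$, dominated convergence gives (1). For every $t$, $\omega^\varepsilon(t)\to\omega(t)$ weakly in $L^p_{\rm loc}$. The quantities $\|\cdot\|_{q,r}$ and $O_{(\cdot)}(r)$ are lower semicontinuous under this convergence. So $u$ is a solution, and (10) and (11) give the bound in (A).

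For the same reasons, **it suffices to prove the bounds in (B) and (C) for the classical solutions $u^\varepsilon$.** Their data are bounded in the relevant norms by (11).

### 3.3. Uniqueness

**Proposition.** *Let $v$ be a solution, and put*
$$\mu(r)=r+\sup\{|v(t,x)-v(t,y)|:\ t\le T,\ |x-y|\le r\}.$$
*If $\int_0^1dr/\mu(r)=\infty$, then every solution $u$ with the same datum equals $v$ on $[0,T]$.*

*Proof.* Use Lemma 3 with $R=1$, and put $E(t)=\|w(t)\|_{2,1}$. Here constants may depend on $u$, $v$ and $T$, but not on $z$. By (7), $\|\nabla(\varphi w)\|_{L^2}\le C$. For every $r>0$,
$$\|v-\eta_r*v\|_\infty\le\mu(r),\qquad\|\nabla(\eta_r*v)\|_\infty\le C\mu(r)/r .$$
Split $v$ accordingly, and integrate the rough part by parts:
$$-\int\varphi\,w\cdot(w\cdot\nabla)v=-\int\varphi\,w\cdot(w\cdot\nabla)(\eta_r*v)+\int(v-\eta_r*v)\cdot(w\cdot\nabla)(\varphi w).$$
The right side is at most $C\mu(r)(E^2/r+E)$. Choose $r=E(t)$; if $E(t)=0$, the term vanishes. Integrating (6) and taking the supremum over $z$ gives
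$$E(t)^2\le C\int_0^tE\,\mu(E).$$
Osgood's lemma applies to $y=E^2$, because
$$\int_0^1\frac{dy}{\sqrt y\,\mu(\sqrt y)}=2\int_0^1\frac{dr}{\mu(r)}=\infty .$$
Hence $E=0$. $\square$

Now let $\omega_0\in Y^\Theta_{\rm ul}$. By (2), the solution of §3.2 satisfies $O_{\omega(t)}(s)\le C_T\Theta(q)s^{-2/q}$ for $s\le1$ and every $q$. Insert this in (4) with $q=2\ell(r)$, so that $q>4$ and $r^{-2/q}\le e$. We get
$$\mu(r)\le C_T\,r\,\ell(r)\,\Theta(2\ell(r))\qquad(r\le1).$$
Thus $\int_0^1dr/\mu(r)\ge C_T^{-1}\int_{2e}^\infty dq/(q\Theta(q))$, and the Proposition completes the proof of (A). $\square$

## 4. Spanne spaces: proof of (B)

Suppose that $O_{\omega(t)}(s)\le b(t)+\theta\lambda(s)$ for $s\le1$, where $b,\theta\ge0$. The function $\lambda$ is nonincreasing, and $\lambda(s)\le\lambda(r)+\log(r/s)$ for $s\le r$. So (4) gives, with an absolute constant $K$,
$$|u(t,x)-u(t,y)|\le K\,r\ell(r)\big(U+b(t)+\theta\lambda(r)\big),\qquad r=|x-y|\le1.\tag{12}$$
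Let $d(t)$ be the distance between two trajectories of a regular solution. We have $\lambda'(r)=-1/(r\ell(r))$ for $r<1$, and $\lambda$ is constant for $r\ge1$. Therefore
$$\Big|\frac d{dt}\lambda(d(t))\Big|\le K\big(U+b(t)+\theta\lambda(d(t))\big)\quad\text{for a.e. }t.\tag{13}$$

Now take a classical solution and put
$$b(t)=2\sup_{r\le1}\big(\|\omega(t)\|_{1,r}-\lambda(r)\big)_+,\qquad J(t)=K\int_0^t(U+b).$$
The function $b$ is bounded because $\omega$ is. By (2), inequality (13) holds with $\theta=2$. Gronwall's lemma, run backwards in time, gives
$$\lambda(d(0))\le e^{2KT}\big(\lambda(d(t))+J(t)\big).$$
Given $r\le1$, define $\rho\le1$ by $\lambda(\rho)=e^{2KT}(\lambda(r)+J(t))$. Then $d(0)<\rho$ implies $d(t)<r$. By Lemma 1,
$$\|\omega(t)\|_{1,r}\le4\|\omega_0\|_{\mathcal M_\alpha}\lambda(\rho)^\alpha\le C_T\big(\lambda(r)+J(t)\big)^\alpha .\tag{14}$$
Since $\alpha<1$, Young's inequality bounds the right side by $\lambda(r)+J(t)+C_T$. So $b\le2J+C_T$, and Gronwall's lemma gives $J\le C_T$. Now (14) yields $\|\omega(t)\|_{\mathcal M_\alpha}\le C_T$.

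This bound passes to the limit solution. By (12), that solution has $\mu(r)\le C_T\,r\ell(r)\log\ell(r)$, so it is unique by the Proposition. $\square$

## 5. bmo-type spaces: proofs of (C) and (D)

The preimage of a disc under the flow may be long and thin, but it has the same area. The next lemma bounds the oscillation on any such set. It is a form of Spanne's refinement [Sp] of the John–Nirenberg inequality [JN]. We prove it by the usual stopping-time argument, written pointwise as in [L].

**Lemma 4 (thin sets).** *Let $\alpha\ge0$ and $M=\|f\|_{L^\alpha{\rm bmo}}$. Then $\|f\|_{4,1}\le C_\alpha M$. If a set $A$ has area $\pi r^2$ and lies in a closed disc of radius $R$, there is a constant $c$ such that*
$$\operatorname{avg}_A|f-c|\le C_\alpha M\,I(r,R),\qquad I(r,R)=\int_0^{1+\log(R/r)}\frac{d\tau}{(\ell(R)+\tau)^\alpha}.$$
*If $R\ge1$, one may take $c=0$.*

*Proof.* Assume $M>0$, and let $a=\min(R,1)$, so that $\ell(a)=\ell(R)$. Comparing with its circumscribed disc, we see that any square $S$ of half-side at most $2^{-k}a$ satisfies
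$$\operatorname{avg}_S|f-f_S|\le m_k:=C_\alpha M(\ell(R)+k)^{-\alpha}.$$

Let a square $Q$ of half-side $a$ form generation $0$. The children of a square $S$ of generation $k$ are its maximal dyadic subsquares $S'$ with $\operatorname{avg}_{S'}|f-f_S|>2m_k$. They are proper subsquares, and they occupy at most half of $S$. Maximality gives $|f_{S'}-f_S|\le8m_k$. On the rest of $S$, we have $|f-f_S|\le2m_k$ almost everywhere.

Let $\Omega_k$ be the union of generation $k$. Telescoping gives
$$|f-f_Q|\le8\sum_{k\ge0}m_k\mathbf 1_{\Omega_k}\ \text{ a.e. on }Q,\qquad|\Omega_k|\le2^{-k}|Q|.\tag{15}$$
When $a=1$, we also have $|f_Q|\le CM\le C_\alpha m_0$. Taking $L^4$ norms in (15) proves the first claim.

If $R<1$, choose $Q\supset A$ and $c=f_Q$. If $R\ge1$, cover $A$ by at most $CR^2$ squares of half-side $1$, and take $c=0$. In both cases (15) yields
$$\operatorname{avg}_A|f-c|\le C_\alpha\sum_{k\ge0}m_k\min\big(1,2^{-k}(R/r)^2\big).$$
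Put $n=1+\log(R/r)\ge1$, so that $(R/r)^2\le2^{3n}$. Since $m_k$ is nonincreasing, the last sum is at most
$$C\sum_{k\le3n}m_k\le C_\alpha M\int_0^{4n}\frac{d\tau}{(\ell(R)+\tau)^\alpha}\le4C_\alpha M\,I(r,R).\qquad\square$$

Let $u$ be regular and $M=\|\omega_0\|_{L^\alpha{\rm bmo}}$. Suppose that $X_t^{-1}$ maps every disc of radius $r$ into a closed disc of radius $R$. Lemma 4, with $A=X_t^{-1}(B_r(x))$, gives
$$O_{\omega(t)}(r)\le C_\alpha M\,I(r,R).\tag{16}$$
If $R\ge1$, the same bound holds for $\|\omega(t)\|_{1,r}$. It remains to choose $R$ in each case.

### Proof of (D)

Write $V=V(t)$. The map $X_t^{-1}$ is $e^V$-Lipschitz, so we may take $R=e^Vr$. Then $\ell(r)\le\ell(R)+V$. For $0\le\tau\le1+V$,
$$\frac{\ell(r)}{\ell(R)+\tau}\le\frac{\ell(R)+1+V}{\ell(R)+\tau}\le\frac{2+V}{1+\tau}.$$
Apply (16) for $r\le1$, and its version for $\|\omega(t)\|_{1,1}$:
$$\|\omega(t)\|_{L^\alpha{\rm bmo}}\le C_\alpha M\,(2+V)^\alpha\int_0^{1+V}\frac{d\tau}{(1+\tau)^\alpha}.$$
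Evaluating the integral gives the three cases.

For the velocity, take $p=\infty$ and $T=t$ in (9), and let $\rho\to0$. This gives the Zelik–Gallay bound
$$\|u(t)\|_\infty\le C\|u_0\|_\infty(1+t\|\omega_0\|_\infty).$$
Finally, $t\|\omega_0\|_\infty=\int_0^t\|\omega\|_\infty\le2V(t)$. $\square$

### Proof of (C)

By Lemma 4, part (A) applies with $p=4$. It bounds $U$ and $\|\omega(t)\|_{1,1}$ by $C_T$. It remains to estimate $O_{\omega(t)}(r)$, for $r\le1$ and $t\le T$, for the classical solutions of §3.2.

**Case $0\le\alpha<1$.** Take $R=1+2TU$. Then $1+\log(R/r)\le C_T\ell(r)$, so (16) gives $O_{\omega(t)}(r)\le C_T\ell(r)^{1-\alpha}$.

**Case $\alpha=1$.** Put
$$b(t)=\sup_{r\le1}O_{\omega(t)}(r),\qquad J(t)=K\int_0^t(U+b),$$
and take
$$R=\sup_{|x-y|\le r}|X_t^{-1}(x)-X_t^{-1}(y)|\le1+2TU .$$
By (13) with $\theta=0$, we have $\ell(r)\le e^{J(t)}\ell(R)$. Again $1+\log(R/r)\le C_T\ell(r)$, so
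$$I(r,R)=\log\Big(1+\frac{1+\log(R/r)}{\ell(R)}\Big)\le\log\big(1+C_Te^{J(t)}\big).$$
As in [BK1], the logarithm cancels the exponential. By (16), $b\le C_T(1+J)$, and Gronwall's lemma gives $b\le C_T$. This is the bmo bound.

**Case $\alpha>1$.** By (D), it suffices to bound $V$. We obtain an inequality linear in $V$, in the spirit of [V1]. Take $r=e^{-s}$ and $R=e^{V-s}$ in (16):
$$\int_0^1O_{\omega(t)}(r)\frac{dr}r\le C_\alpha M\int_0^{1+V}\!\!\int_0^\infty\frac{ds\,d\tau}{(1+(s-V)_++\tau)^\alpha}\le C_\alpha M\,\frac{1+2V}{\alpha-1}.$$
Here the region $s\le V$ contributes at most $V/(\alpha-1)$ to the double integral, and the region $s>V$ at most $(1+V)/(\alpha-1)$. Now (4) gives
$$V'(t)=\|\nabla u(t)\|_\infty\le C_T(1+V(t)),$$
so $V(T)\le C_T$.

These bounds pass to the limit solution. If $\alpha\ge1$, its vorticity is bounded in bmo on $[0,T]$. Then (12) with $\theta=0$ gives $\mu(r)\le C_T\,r\ell(r)$, and the Proposition gives uniqueness. $\square$

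## Sources of ideas

Measuring energy on large discs is Zelik's idea [Z], as presented by Gallay [G]. Measuring vorticity at the scale of the displacement appears in [T, CMZ]. Section 3.1 does both at the same scale. The uniqueness proof combines the localized Yudovich energy method of [CZ, CK] with a splitting into smooth and rough parts, analogous to Vishik's frequency splitting [V2].
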